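# Stable regularizations of energy-dependent pointlike interactions in 1D quantum mechanics

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine all the energy-dependent couplings $\gamma(E)$ between identical particles in 1D that are zero-range limits of stable pair potentials, meaning that the $N$-particle energy is at least $-BN$ uniformly in the range. They are exactly those for which $-\gamma$ is a Herglotz function, regular at large negative energy, with $k\gamma(-k^2)$ bounded below as $k\to\infty$. The criterion is the same for bosons and fermions. It includes the coupling $c-\nu^2E$ regularized by Granet, although his explicit bosonic potential collapses for three particles. For this coupling we also prove that the dynamics generated by our potentials converges for every $N$. The limit is hermitian for an inner product that gives a finite probability to each way of grouping the particles into pointlike pairs, and these pairs are impenetrable.

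## Introduction

The $\delta$ interaction is the standard idealization of a short-range force in 1D [2,3], and its derivation from rescaled potentials is established for any number of bosons [4]. Granet showed that ordinary hermitian potentials can also converge to a $\delta$ interaction with the energy-dependent coupling $c-\nu^2E$, and to its fermionic dual [1]. He asked which other energy dependences are possible, and whether the modified inner product that he found for two particles has an $N$-particle analogue.

For two particles, causality requires $-\gamma$ to be a Herglotz function [5]. Hur proved that every Herglotz function is a limit of Weyl functions of Schrödinger operators [6], so little else can be expected at that level. A gas is more demanding, because a potential with the right two-body limit can bind three particles arbitrarily deeply. We will see that this happens for the explicit bosonic potential of [1].

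In this paper we classify the couplings that have a regularization stable for all $N$ (Theorem 1). For the coupling $c-\nu^2E$ we then obtain the zero-range limit of the $N$-particle dynamics (Theorem 2).

We note that energy-dependent contact models have a long history as zero-range potentials with internal structure [7], and that modified inner products appear in the effective range approach [8]. In 1D, Gurarie studied an atom–molecule Bose gas and related it to a well behind a barrier [9]. Kristensen and Pricoupenko showed that the three-body contact model needs an extra condition at triple collisions [10]. These works start from an effective model. To our knowledge, neither the stability criterion nor an $N$-particle derivation from local potentials has been given before.

We also note the origin of our tools. The form $v''/v$ of the potential, with $v^2$ concentrating, comes from [1]. The chain of wells is a Stieltjes string [11]. Sharing the kinetic energy between nearest neighbours goes back to Dyson [12], see [13] for 1D. The proof of Theorem 2 follows the scheme of Mosco convergence in varying Hilbert spaces [14].

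## 1 Definitions and reminders

### 1.1 Pointlike interactions

We fix the statistics, bosons or spinless fermions, and consider on the line

$$H_N(V)=-\frac12\sum_i\partial_{x_i}^2+\sum_{i<j}V(x_i-x_j).$$

Let $V_a$ be smooth, real, even and supported in $[-a,a]$, with $a\to0$ along a sequence. Let $u$ solve $-u''+V_au=Eu$, with $u$ even for bosons and odd for fermions, and set

$$\gamma_a(E)=2u'(a)/u(a).$$

We say that $V_a$ *regularizes* $\gamma$ if $\gamma_a\to\gamma$ locally uniformly for $\operatorname{Im}E>0$. We leave aside the impenetrable case $\gamma=\infty$. The limiting connection conditions, for bosons and fermions respectively, are

$$\psi'(0+)-\psi'(0-)=\gamma(E)\psi(0),\qquad \psi(0+)-\psi(0-)=\frac4{\gamma(E)}\psi'(0).$$

Since $\operatorname{Im}(\bar uu')(a)=-\operatorname{Im}E\int_0^a|u|^2$, the functions $-\gamma_a$ and $-\gamma$ are Herglotz. Hence

$$\gamma(E)=c-\nu^2E-\int\Big(\frac1{t-E}-\frac t{1+t^2}\Big)d\mu(t),\tag{1}$$

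with $c$ real, $\nu\ge0$, and $\mu$ a positive measure with $\int d\mu/(1+t^2)<\infty$. We call such functions *admissible*.

We use two standard facts [15]. If the measures of a convergent sequence are supported in $[E_0,\infty)$, so is the limiting measure, and the convergence is locally uniform on $\mathbb C\setminus[E_0,\infty)$. Conversely, truncating and discretizing the integral approximates (1) in this sense by rational admissible functions with poles in $[E_0,\infty)$.

### 1.2 Stability

A regularization is *stable* with constant $B\geq0$ if $H_N(V_a)\ge-BN$ for all $N$ and all $a$.

**Example: collapse of three bosons.** The explicit bosonic potential of [1], which has exponential tails, is $V_a=v_a''/v_a$ with

$$v_a(x)=1+\tfrac c2x\tanh\tfrac xa+\tfrac{\nu}{\sqrt{2a}}\,\phi(\tfrac xa),\qquad \phi=1/\cosh .$$

For $\nu>0$, $a^2V_a(ay)\to\phi''/\phi$ locally uniformly. The state $\Phi=\prod_{i<j}\phi(y_i-y_j)$ of three bosons satisfies

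$$H_3(\phi''/\phi)\,\Phi=-\Phi\sum_i\prod_{j\ne i}\frac{\phi'}{\phi}(y_i-y_j).$$

With $h=\phi^2$, its energy in the center of mass frame is therefore

$$-\frac34\iint h'(s)h'(t)h(s-t)\,ds\,dt=-\frac3{8\pi}\int k^2\hat h(k)^3dk<0,$$

because $\hat h(k)=\pi k/\sinh(\pi k/2)>0$. A compactly supported truncation of $\Phi$ still has negative energy. Rescaling it gives $\inf\operatorname{spec}H_3(V_a)\le-C/a^2$ with $C>0$.

### 1.3 Energy functional and pairings

We work in the sector $\Sigma=\{x_1<\dots<x_N\}$, where $H_N(V)$ has the quadratic form

$$\mathcal E_V(\Psi)=\int_\Sigma\tfrac12|\nabla\Psi|^2+\sum_{i<j}V(x_j-x_i)|\Psi|^2 .$$

Its domain is $H^1(\Sigma)$ for bosons and $H^1_0(\Sigma)$ for fermions. The *bond* $i$ is the pair $(i,i+1)$, and we write

$$r_i=x_{i+1}-x_i,\qquad R_i=\tfrac12(x_i+x_{i+1}),\qquad d_i=\min(R_i-x_{i-1},\,x_{i+2}-R_i).$$

A missing neighbour counts as infinitely far.

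A *pairing* $P$ is a set of bonds no two of which are consecutive. The face $\Sigma_P$ is defined by $r_i=0$ for $i\in P$, the other $r_j$ being positive. Its coordinates are the positions $R_i$ of the *molecules* $i\in P$ and the positions $x_l$ of the remaining *atoms*. We have

$$\tfrac12|\nabla\Psi|^2=|\nabla_P\Psi|^2+\sum_{i\in P}|\partial_{r_i}\Psi|^2,\qquad |\nabla_P\Psi|^2=\tfrac14\sum_{i\in P}|\partial_{R_i}\Psi|^2+\tfrac12\sum_{\text{atoms}}|\partial_{x_l}\Psi|^2 .$$

### 1.4 Trial states

A function *avoids triple collisions* if it vanishes whenever some $x_{j+2}-x_j$ is below a fixed positive number. Let $\Theta_\delta=\prod_j\vartheta_\delta(x_{j+2}-x_j)$, where $\vartheta_\delta(s)$ is $0$ for $s\le\delta^2$, is $1$ for $s\ge\delta$, and is affine in $\log s$ in between.

**Lemma 1.** *If $F\in H^1(\Sigma_P)$ and $F/d_i\in L^2$ for all $i\in P$, then $\Theta_\delta F\to F$ in $H^1(\Sigma_P)$ as $\delta\to0$.*

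*Proof.* We have $|\vartheta'_\delta(s)|\le2\cdot\mathbf 1_{s<\delta}/(s|\log s|)$. By dominated convergence, it suffices that $F/(s\log s)$ be square integrable where $s=x_{j+2}-x_j<1/2$.

If one of the three particles belongs to a molecule $i$, then $s\ge d_i$ and this holds by assumption. Otherwise, we extend $F$ symmetrically to the whole space and apply, in the two relative coordinates of the triple, the Hardy inequality $\int_{|z|<1/2}|F|^2/(|z|\log|z|)^2\le C\|F\|^2_{H^1(\mathbb R^2)}$. ∎

For functions on $(0,a)$ we write

$$\langle f,h\rangle=\int_0^a\bar fh,\qquad q(f,h)=\int_0^a\bar f'h'+V_a\bar fh .$$

Let $\pi_a$ be the map that replaces each $r_i<2a$ by $2(r_i-a)_+$ at fixed $R_i$. For small $a$ it is well defined away from triple collisions. Let $D_P$ be the region where $r_i<a$ exactly for $i\in P$.

On $D_P$ we will use sums of terms $(F\circ\pi_a)\prod_{i\in P}f_i(r_i)$, where $F\in H^1(\Sigma_P)$ is independent of $a$ and avoids triple collisions. For two such terms, the contributions of $D_P$ to the inner product and to the energy are respectively

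$$\Big(\int_{\Sigma_P}\bar F\tilde F+o(1)\Big)\prod_{i\in P}\langle f_i,\tilde f_i\rangle,\tag{2}$$

$$\Big(\int_{\Sigma_P}\overline{\nabla_PF}\cdot\nabla_P\tilde F+o(1)\Big)\prod_{i\in P}\langle f_i,\tilde f_i\rangle+\Big(\int_{\Sigma_P}\bar F\tilde F+o(1)\Big)\sum_{i\in P}q(f_i,\tilde f_i)\prod_{j\in P\setminus i}\langle f_j,\tilde f_j\rangle.\tag{3}$$

Indeed, on the support only the bonds of $P$ interact, and $F\circ\pi_a$ does not depend on their lengths, so the variables separate. In the remaining variables, $\pi_a$ is a piecewise affine bijection whose derivative and inverse derivative are bounded. It is the identity unless some $r_j<2a$, and the integrals over that set tend to $0$.

## 2 Stable energy-dependent pointlike interactions

### 2.1 The classification

**Theorem 1.** *For bosons as for fermions, a coupling $\gamma$ has a stable regularization if and only if it is admissible, its measure $\mu$ has support bounded below, and*

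$$\liminf_{k\to\infty}k\,\gamma(-k^2)>-\infty .\tag{4}$$

*More precisely, let $\gamma$ be admissible.*

*(i) If $\lambda>0$ is such that $\operatorname{supp}\mu\subset(-\lambda,\infty)$ and $k\gamma(-k^2)\ge-\lambda/9$ for all $k\ge\sqrt\lambda$, then $\gamma$ has a stable regularization with $B=\lambda/2$.*

*(ii) If $\gamma$ has a stable regularization with constant $B$, then $\operatorname{supp}\mu\subset[-2B,\infty)$ and the left-hand side of (4) is at least $-150B$.*

Under the conditions of the first sentence, (i) applies for all large $\lambda$. Some cases illustrate the criterion.

- The coupling $c-\nu^2E$ with $\nu>0$ has a stable regularization for every real $c$, including when two particles bind.
- A constant $\gamma<0$ has none, in agreement with the $-N^3$ energy of the attractive $\delta$ gas [16].
- The coupling $-(E_0-E)^{-s}$, with $0<s\le1$, is attractive at all energies below $E_0$. It has a stable regularization exactly when $s\ge1/2$.

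Heuristically, a molecule in a gas of density $k$ is confined between its neighbours at a cost of order $k^2$. The interaction energy per particle is then of order $k\gamma(-k^2)$.

We prove (i) in Sections 2.2 and 2.3, and (ii) in Section 2.4.

### 2.2 The potential

We first treat a rational coupling

$$\gamma(E)=c-\nu^2E-\sum_{l=1}^n\frac{\mu_l}{t_l-E},\qquad \nu>0,\quad\mu_l>0,\quad t_1<\dots<t_n,\tag{5}$$

with $t_1=+\infty$ if $n=0$. We set $a=10b$ and $y=r/b$, and denote $y$-derivatives by dots. The following ingredients do not depend on $b$.

- $I_0<\dots<I_n$ are disjoint closed intervals in $(1,3/2)$, called the wells.
- $\beta=\sum_j\beta_j$, where $\beta_j$ is a positive multiple of the bump $e^{-1/(1-y^2)}$ transported affinely to $I_j$. We have $\ddot\beta\ge-\kappa\beta$ for some $\kappa\ge0$ depending only on the wells. We put $\Lambda^2=16(\kappa+2)$.
- $\eta(y)=\cosh\Lambda y$ for bosons and $\eta(y)=\sinh\Lambda y$ for fermions.
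- $\omega$ equals $1$ for $y\ge10$ and solves $\ddot\omega=\Lambda^2\xi\omega$, where $\xi\ge0$ is smooth, equal to $1$ on $[0,9]$ and to $0$ on $[10,\infty)$. Thus $\omega\ge1$.
- $\theta$ is a smooth step rising from $0$ to $1$ within a compact part of the interior of $I_n$.
- $\epsilon$ is smooth, supported in $(1,3/2)$, and equal to a constant $\epsilon_j$ on $I_j$.

The potential is

$$V_a(\pm r)=\frac{v''(r)}{v(r)}+\epsilon(y),\qquad v(r)=\frac{\beta(y)}{\sqrt b}+\sqrt b\,(1-\theta(y))\eta(y)+\theta(y)\omega(y).\tag{6}$$

It is constant near $0$, smooth, and supported in $[-a,a]$. We write $K=\Lambda^2/b^2$ and $W=(b,3b/2)$.

**Lemma 2.** *The masses $m_j=\int\beta_j^2$ and the $\epsilon_j$ can be chosen so that the following holds as $b\to0$. For fermions, $\psi(0)=0$ is understood.*

*(a) $V_a=K$ on $[0,9b]\setminus W$, $V_a\ge-K/16$ on $W$, and $V_a\ge0$ beyond $9b$.*

*(b) $V_a$ regularizes (5).*

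*(c) Uniformly for $\tau$ in compact subsets of $(-t_1,\infty)$,*

$$\int_0^a|\psi'|^2+(V_a+\tau\mathbf 1_{r<4b})|\psi|^2\ge\big(\tfrac12\gamma(-\tau)-o(1)\big)|\psi(a)|^2 .$$

*(d) There is a constant $C$ such that, for all $r_*\ge4b$,*

$$\int_0^{r_*}|\psi'|^2+V_a|\psi|^2\ge-\frac Cb\int_0^{4b}|\psi|^2 .$$

*Proof.* (a) Only the bound on $W$ needs an argument. Off the support of $\dot\theta$ we have $\ddot v\ge-\kappa v$ there. On that support the extra terms are $O(1)$, while $v$ is of order $b^{-1/2}$. Hence $V_a\ge-(\kappa+2)/b^2$ for small $b$.

(b) With $u=vf$ and $p=v^2\,df/dr$, the Schrödinger equation becomes

$$\dot f=(b/v^2)\,p,\qquad\dot p=(\epsilon-E)\,bv^2f .$$

On $[0,b]$ the potential is constant, and the explicit solution gives $p/f=O(b^2)$ at $y=1$. At $y=10$ we have $p/f=\gamma_a/2$.

On $[1,10]$ both coefficients are bounded uniformly in $b$. The function $bv^2$ tends to $\beta^2$. The function $b/v^2$ tends almost everywhere to $0$ on the wells and to the right of $I_n$, and to $\eta^{-2}$ elsewhere. The coefficients thus converge in $L^1$. By Gronwall's inequality the solutions converge uniformly, locally uniformly in $E$.

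In the limit, $f$ is constant on each well and $p$ is constant on each gap. Let $\ell_j=\int\eta^{-2}$, taken over the gap between $I_{j-1}$ and $I_j$. The value $\Gamma_j$ of $p/f$ after the well $j$ obeys

$$\Gamma_0=m_0(\epsilon_0-E),\qquad\Gamma_j=m_j(\epsilon_j-E)+\frac1{\ell_j}-\frac1{\ell_j(1+\ell_j\Gamma_{j-1})}.\tag{7}$$

We solve this backwards from $\Gamma_n=\gamma/2$. Suppose that $\Gamma_j$ has the form (5) with $j$ poles. Its affine part fixes $m_j>0$ and $\epsilon_j$. Write its pole part as $-S$. Then $S$ is Herglotz, has $j-1$ simple real zeros, and decays like $1/E$. Hence $\Gamma_{j-1}=1/(\ell_j^2S)-1/\ell_j$ has the form (5) with $j-1$ poles. This determines all the parameters.

(c) Across the gap $j$, the limiting $f$ is multiplied by $1+\ell_j\Gamma_{j-1}=1/(\ell_jS)$. Below the first pole of $\Gamma_j$, the function $S$ is positive and finite. There the factor is positive and $\Gamma_{j-1}$ has no pole. By induction, $f>0$ for $E<t_1$.

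The zero-energy equation with potential $V_a+\tau\mathbf 1_{r<4b}$ has the same limit as the previous equation at $E=-\tau$, because $bv^2\to0$ outside the wells. Its solution $u$ is therefore positive on $(0,a]$ for small $b$. The left-hand side of (c) equals $\int_0^a u^2|(\psi/u)'|^2+(u'/u)(a)|\psi(a)|^2$, which gives the claim.

(d) Let $r_+=b\max I_n$. The term $\epsilon$ is bounded and $v''/v\ge0$ beyond $r_+$, so it suffices to bound

$$\int_0^{r_+}|\psi'|^2+\frac{v''}v|\psi|^2=\int_0^{r_+}v^2|f'|^2+(vv')(r_+)|f(r_+)|^2,\qquad f=\psi/v .$$

Here $(vv')(r_+)=O(1/b)$. Take a compact interval $I$ in the interior of $I_n$ on which $\theta=1$. On $bI$, $v^2$ is of order $1/b$. From $bI$ to $r_+$ we have $\int v^{-2}dr=o(b)$ by dominated convergence. Comparing $f(r_+)$ with the values of $f$ on $bI$ gives

$$|f(r_+)|^2\le C\int_0^{4b}|\psi|^2+o(b)\int_0^{r_+}v^2|f'|^2 ,$$

and (d) follows. ∎

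Rational functions (5) are dense among all admissible functions. So (b) and a diagonal choice of $b$ show that, without the stability requirement, *every* admissible function has a regularization. This is a zero-range version of Hur's theorem [6].

### 2.3 The lower bound

We call the bond $i$ *active* on the set

$$\Omega_i=\{d_i>6b,\ r_i<\tfrac23d_i\}.$$

The second condition means $r_i<\min(r_{i-1},r_{i+1})$. Hence the active bonds form a pairing $\mathcal A(x)$.

**Lemma 3.** *If $V$ satisfies Lemma 2(a), then for all $N$*

$$\mathcal E_V(\Psi)\ge\int_\Sigma|\nabla_{\mathcal A}\Psi|^2+\sum_i\int_{\Omega_i}|\partial_{r_i}\Psi|^2+V(r_i)|\Psi|^2,\tag{8}$$

$$\mathcal E_V(\Psi)\ge\sum_i\int_{\Omega_i}|\partial_{r_i}\Psi|^2+\Big(V(r_i)+\frac{\mathbf 1_{r_i<4b}}{32d_i^2}\Big)|\Psi|^2.\tag{9}$$

*Proof.* Let $U(x)$ be the potential energy of the pairs that are not active bonds. Among these pairs, let $n_+$ count those at a distance in $[0,9b]\setminus W$, and $n_-$ those at a distance in $W$. Let $T$ be the number of *close triples*, meaning indices $j$ with $x_{j+2}-x_j\le9b$.

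Each close triple contains a pair counted by $n_+$. Its outer pair is one, unless that distance lies in $W$. In that case one of its bonds is shorter than $b$, and is inactive because the third particle is within $6b$. A pair lies in at most two consecutive triples, so $T\le2n_+$.

Consider now a pair $(i,j)$ counted by $n_-$. If $j\ge i+2$, put $l=\lfloor(i+j)/2\rfloor$. One of the pairs $(i,l)$ and $(l,j)$ is shorter than $b$, and is not an active bond, for the same reason. This assignment is at most four-to-one. If $j=i+1$, inactivity forces $d_i\le6b$, so the bond lies in a close triple. Hence $n_-\le4n_++2T\le8n_+$, and

$$U\ge Kn_+-\tfrac K{16}n_-\ge\tfrac K2n_+\ge\tfrac K4T .$$

In particular $U\ge0$, which gives (8).

An active bond with $r_i<4b$ and $d_i\le7b$ lies in a close triple, and a triple contains at most one active bond. So each such bond can be given the potential $K/4$. Each active bond also keeps its own term $\frac14|\partial_{R_i}\Psi|^2$.

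Fix $r_i<4b$ and the other particles. The set of $R_i$ for which the bond is active splits into at most two intervals, on each of which $d=d_i$ is a coordinate starting at $6b$. If there is no other particle, there is nothing to prove. Let $\zeta=\min(1,(d-6b)/b)$. Hardy's inequality $\int|h'|^2\ge\int|h|^2/4(d-6b)^2$, applied to $h=\zeta f$, gives

$$\int\frac{|f|^2}{4d^2}\le2\int|f'|^2+\frac3{b^2}\int_{d\le7b}|f|^2 .$$

Dividing by $8$ and using $K/4\ge3/(8b^2)$ yields (9). ∎

**Lemma 4.** *If the rational coupling (5) satisfies the hypothesis of Theorem 1(i), then for all small $b$ and all $N$, $H_N(V_a)\ge-\lambda N/2$.*

*Proof.* At most $N/2$ bonds are active. By (9), at fixed $R_i$ and fixed other particles, it suffices to show that

$$Q_d(\psi)=\int_0^{2d/3}|\psi'|^2+\Big(V_a+\lambda+\frac{\mathbf 1_{r<4b}}{32d^2}\Big)|\psi|^2\ge0\qquad\text{for all }d>6b .$$

For $d\le30b$ this follows from Lemma 2(d), since $1/(32d^2)$ is then at least a constant times $b^{-2}$.

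For $d>30b$, put $\tau=\lambda+1/(32d^2)$. The interval $[a,2d/3]$ carries no potential and has length at least $d/3$. It contributes at least $\sqrt\lambda\tanh(\sqrt\lambda\,d/3)\,|\psi(a)|^2$. Using $\tanh z\ge z/\sqrt{1+z^2}$, we get

$$\sqrt\lambda\tanh\frac{\sqrt\lambda\,d}3\ge\frac\lambda{\sqrt\tau}\sqrt{\frac{\lambda d^2+1/32}{\lambda d^2+9}}\ge\frac\lambda{17\sqrt\tau}.$$

Since $\nu>0$, we can fix $\tau_*>\lambda$ with $\gamma(-\tau_*)>0$. If $\tau\ge\tau_*$, the interval $[0,a]$ contributes a nonnegative amount, by Lemma 2(c) at $\tau_*$. If $\lambda\le\tau\le\tau_*$, Lemma 2(c) and the hypothesis give

$$Q_d(\psi)\ge\Big(\frac\lambda{17\sqrt\tau}-\frac\lambda{18\sqrt\tau}-o(1)\Big)|\psi(a)|^2\ge0$$

for small $b$, uniformly in $\tau$. None of these conditions on $b$ involves $N$. ∎

*Proof of Theorem 1(i).* Let $\delta>0$ and $\lambda_1=\lambda+(|\gamma(-\lambda)|+1)/\delta$. Choose a rational admissible $\tilde\gamma$ with poles above $-\lambda$, such that

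- $|\tilde\gamma-\gamma|\le\min(1,\delta\lambda)$ on $[-\lambda_1,-\lambda]$,
- $|\tilde\gamma-\gamma|\le\delta$ on $\{|E|\le1/\delta,\ \operatorname{Im}E\ge\delta\}$.

The function $\gamma^\delta=\tilde\gamma-\delta E$ has the form (5). For $\lambda\le\tau\le\lambda_1$ we have $\gamma^\delta(-\tau)\ge\gamma(-\tau)$. For $\tau\ge\lambda_1$, monotonicity gives $\gamma^\delta(-\tau)\ge\tilde\gamma(-\lambda)+\delta\tau\ge0$. So Lemma 4 applies to $\gamma^\delta$ with the same $\lambda$.

Take $b<\delta$ so small that Lemma 4 holds and that the coupling of (6) is within $\delta$ of $\gamma^\delta$ on the second set above. Letting $\delta\to0$ gives the required regularization. ∎

### 2.4 The upper bound

*Proof of Theorem 1(ii).* Now $V_a$ is an arbitrary stable regularization. The case $N=2$ gives

$$q(h,h)\ge-2B\langle h,h\rangle\qquad\text{if }h(a)=0,\tag{10}$$

with also $h(0)=0$ for fermions. So the poles of $\gamma_a$, and hence the support of $\mu$, lie in $[-2B,\infty)$.

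For $\lambda>2B$, the functions $g_a(\lambda)=\gamma_a(-\lambda)/2$ converge with their derivatives to $g(\lambda)=\gamma(-\lambda)/2$, which is nondecreasing and concave. If $g\ge0$ somewhere, we are done. Otherwise $g$ tends to some $g_\infty\le0$, and concavity gives $\lambda g'(\lambda)\to0$.

*Two internal states.* Let $u_\lambda$ be the solution at $E=-\lambda$ with $u_\lambda(a)=1$. Integration by parts and differentiation in $\lambda$ give

$$q(u_\lambda,h)+\lambda\langle u_\lambda,h\rangle=g_a(\lambda)h(a),\qquad\langle u_\lambda,u_\lambda\rangle=g_a'(\lambda).$$

Choose $\tau_a\to\infty$ so slowly that $g_a(\tau_a)\to g_\infty$ and $\tau_ag_a'(\tau_a)\to0$. Fix $\lambda>4B$, and put

$$u=u_{\tau_a},\qquad w=u_\lambda-u,\qquad G=g_\infty-g(\lambda)\ge0 .$$

Writing $g,g'$ for the values at $\lambda$, we obtain as $a\to0$

$$\langle u,u\rangle\to0,\qquad\langle u,w\rangle\to0,\qquad\langle w,w\rangle\to g',$$

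$$q(u,u)\to g_\infty,\qquad q(u,w)\to-G,\qquad q(w,w)\to G-\lambda g' .$$

Applying (10) to $w$ gives $G\ge(\lambda-2B)g'$, and so $\lambda g'\le2G\le2|g|$.

*The trial state.* Extend $u$ by $1$ and $w$ by $0$ beyond $a$. Take real, compactly supported Lipschitz functions $F$ on $\overline\Sigma$ and $F_i$ on $\overline{\Sigma}_{\{i\}}$, all avoiding triple collisions, and set

$$\Psi=(F\circ\pi_a)\prod_ju(r_j)+\sum_i(F_i\circ\pi_a)\,w(r_i)\prod_{j\ne i}u(r_j).$$

We evaluate (2) and (3) as $a\to0$. The regions with $|P|\ge3$ do not contribute. Those with $|P|=2$ contribute only energies of the form $g_\infty g'\int F_i^2\le0$. We drop these and the terms $-\lambda g'F_i^2$. Stability then implies

$$0\le\int_\Sigma\big(\tfrac12|\nabla F|^2+BNF^2\big)+\sum_i\int_{\Sigma_{\{i\}}}\Big(g_\infty F^2-2GFF_i+GF_i^2+g'|\nabla_{\{i\}}F_i|^2+BNg'F_i^2\Big).\tag{11}$$

By Lemma 1, (11) extends to

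$$F=\sqrt{N!}\prod_l\varphi(x_l),\qquad F_i=\chi_iF,\qquad\chi_i=\min(1,d_i/\ell),$$

where $\varphi(x)=\sqrt{2/L}\sin(\pi x/L)$ on $[0,L]$ and vanishes elsewhere. We choose

$$\ell=\frac L{16N},\qquad\lambda=\lambda_N=\frac{12}{\ell^2}=3072\,\frac{N^2}{L^2},$$

with $N$ large enough that $\lambda_N>4B$.

*Evaluation.* We have $\int_\Sigma F^2=1$ and $\int_\Sigma\frac12|\nabla F|^2=N\pi^2/2L^2$. On the faces,

$$Z:=\sum_i\int_{\Sigma_{\{i\}}}F^2=\frac{3N(N-1)}{2L},\qquad\sum_i\int_{\Sigma_{\{i\}}}|\nabla_{\{i\}}F|^2\le Z\,\frac{N\pi^2}{2L^2}.$$

Under the face measure $F^2/Z$, the $N-2$ atoms are independent of the molecule, each with density at most $2/L$. So $d_i<\ell$ has probability at most $4\ell N/L=1/4$. Since $-2\chi_i+\chi_i^2\le-\mathbf 1_{d_i\ge\ell}$, the terms containing $G$ in (11) sum to at most $-\frac34GZ$.

Next, $|\nabla_{\{i\}}\chi_i|^2\le3/(4\ell^2)=\lambda/16$. Therefore

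$$g'|\nabla_{\{i\}}F_i|^2\le2g'|\nabla_{\{i\}}F|^2+\tfrac14GF^2 .$$

Finally $g_\infty-G/2\le g/2$. Dividing (11) by $N$, and using $g'Z\le2|g|Z/\lambda\le L|g|/1024$, we find

$$\frac34\,\frac{N-1}L\,|g(\lambda_N)|\le\Big(1+\frac{L\,|g(\lambda_N)|}{1024}\Big)\Big(B+\frac{\pi^2}{L^2}\Big).$$

Let $N\to\infty$ at fixed $L$. The right-hand side is bounded, so $g(\lambda_N)\to0$. Since $g$ is monotone and $\lambda_{N+1}/\lambda_N\to1$, it follows that

$$\limsup_{k\to\infty}k\,|\gamma(-k^2)|\le\tfrac83\sqrt{3072}\,\big(B+\pi^2/L^2\big).$$

Letting $L\to\infty$ concludes the proof, as $\frac83\sqrt{3072}<150$. ∎

## 3 $N$ particles with the coupling $c-\nu^2E$

We now take $c$ real, $\nu>0$, and the potential (6) with a single well. By (7), $m_0=\nu^2/2$ and $\epsilon_0=c/\nu^2$. This family is stable by Lemma 4.

### 3.1 The resulting inner product

A state is a collection $\psi=(\psi_P)$ with $\psi_P\in L^2(\Sigma_P)$. The Hilbert space $\mathcal H_N$ of such states has the inner product

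$$[\phi|\psi]=\sum_P\Big(\frac{\nu^2}2\Big)^{|P|}\int_{\Sigma_P}\bar\phi_P\psi_P .\tag{12}$$

The term $P$ of $[\psi|\psi]$ is the probability that exactly the bonds of $P$ form pointlike pairs.

To compare with $a>0$, let $\Sigma_P^a\subset\Sigma_P$ be the set where all atoms and molecules are more than $4a$ apart, and let $\beta_b(r)=b^{-1/2}\beta(r/b)$. We define $J_a:\mathcal H_N\to L^2(\Sigma)$ by

$$J_a\psi=\psi_P\prod_{i\in P}\beta_b(r_i)\qquad\text{on }\Sigma_P^a\times(0,a)^P,$$

and by $0$ outside these disjoint sets. Then $\|J_a\|\le1$, and $J_a^*J_a\to1$ strongly.

### 3.2 The resulting Hamiltonian

Let $\mathcal Q$ be the set of states with all $\psi_P\in H^1(\Sigma_P)$ that obey two boundary conditions:

1. where two atoms $j,j+1$ meet, the trace of $\psi_P$ is $\psi_{P\cup\{j\}}$;
2. where a molecule meets an atom or another molecule, the trace of $\psi_P$ is zero.

On $\mathcal Q$ we define

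$$\mathcal E(\psi)=\sum_P\Big(\frac{\nu^2}2\Big)^{|P|}\int_{\Sigma_P}|\nabla_P\psi_P|^2+\frac c{\nu^2}|P|\,|\psi_P|^2 .\tag{13}$$

This form is bounded below by $\frac N2\min(0,c/\nu^2)$, and it is closed because traces are continuous on $H^1$. It is densely defined: a smooth $\psi_P$ with compact support in $\Sigma_P$ extends to the faces $P'\subset P$ with arbitrarily small added norm, using factors $(1-r_i/\delta)_+$.

We denote by $H$ the associated self-adjoint operator. For two bosons, (12) and (13) are those of [1], up to the factor $1/2$ due to the ordering. Condition 2 first appears at $N=3$. It differs from the atom–molecule model of [10], whose wave function does not vanish at the three-body contact.

### 3.3 Dynamics

**Theorem 2.** *For bosons as for fermions, for every $N$, every $\psi\in\mathcal H_N$ and every real $t$,*

$$\lim_{a\to0}\big\|e^{-itH_N(V_a)}J_a\psi-J_ae^{-itH}\psi\big\|=0 .$$

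Both statistics give the same operator $H$ in the ordered sector, so Girardeau's Bose–Fermi mapping [17] extends to this $N$-particle model.

*Proof.* Write $\mathcal E_a=\mathcal E_{V_a}$. Fix $\sigma\ge N\max|\epsilon|$ such that $H_N(V_a)+\sigma\ge1$ and $H+\sigma\ge1$.

*Step 1: for $\psi\in\mathcal Q$ there are $\Psi_a$ with $\|\Psi_a-J_a\psi\|\to0$ and $\mathcal E_a(\Psi_a)\to\mathcal E(\psi)$.*

Condition 2 and Hardy's inequality in $R_i$ give $\psi_P/d_i\in L^2$. By Lemma 1 and a diagonal argument, we may then assume that $\psi$ avoids triple collisions. We set

$$\Psi_a=(\psi_P\circ\pi_a)\prod_{i\in P}v(r_i)\qquad\text{on }D_P .$$

The pieces match by condition 1 and $v(a)=1$. For fermions, $v(0)=0$ gives the Dirichlet condition. We have $\|v-\beta_b\|_{L^2(0,a)}\to0$, so that

$$\langle v,v\rangle\to\nu^2/2,\qquad q(v,v)=\int_0^a\epsilon v^2\to c/2 .$$

The claim follows from (2) and (3).

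*Step 2: if $\|\Psi_a\|$ and $\mathcal E_a(\Psi_a)$ are bounded and $J_a^*\Psi_a\to\psi$ weakly, then $\psi\in\mathcal Q$ and*

$$\liminf\big(\mathcal E_a(\Psi_a)+\sigma\|\Psi_a\|^2\big)\ge\mathcal E(\psi)+\sigma[\psi|\psi].\tag{14}$$

Put

$$X=\sum_i\int_{\Omega_i\cap\{r_i<4b\}}|\Psi_a|^2/d_i^2 .$$

Consider the integrals of $|\partial_{r_i}\Psi_a|^2+V_a|\Psi_a|^2$ over $0<r_i<2d_i/3$. When $d_i>30b$, the integral equals that of $v^2|\partial_{r_i}(\Psi_a/v)|^2+\epsilon|\Psi_a|^2$, because $v'$ vanishes at the right endpoint. By Lemma 2(d), the regions $d_i\le30b$ contribute in total at least $-O(b)X$.

Inequality (9) thus shows that $X$ is bounded. Then (8) gives

$$\mathcal E_a(\Psi_a)+\sigma\|\Psi_a\|^2\ge\int_\Sigma|\nabla_{\mathcal A}\Psi_a|^2+\sigma|\Psi_a|^2+\sum_i\int_{\Omega_i\cap\{d_i>30b\}}\Big(v^2\big|\partial_{r_i}\tfrac{\Psi_a}v\big|^2+\epsilon|\Psi_a|^2\Big)-O(b).\tag{15}$$

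The total integrand is nonnegative, by the choice of $\sigma$.

On $\Sigma_P^a\times(0,a)^P$, the bonds of $P$ are active with $d_i>30b$. Any other active bond has $d_j>30b$, $v=1$ and $\epsilon=0$, so its kinetic terms recombine into $|\nabla_P\Psi_a|^2$.

We keep only the part where $r_i\in bI_0$ for $i\in P$, and apply Cauchy–Schwarz against $\prod_{i\in P}\beta_b(r_i)$. This bounds (15) below, up to $O(b)$, by the expression of $\mathcal E+\sigma[\cdot|\cdot]$ evaluated on $\psi^a=J_a^*\Psi_a$, with integrals over $\Sigma^a_P$. Weak lower semicontinuity gives $\psi_P\in H^1(\Sigma_P)$ and (14). In the same way, the bound on $X$ gives $\psi_P/d_i\in L^2$, which implies condition 2.

It remains to check condition 1. Let $\chi(z)$ be smooth with compact support in $\Sigma_{P\cup\{j\}}$. For $0<r_j<\delta$, define

$$f_a(r_j)=\frac{(2/\nu^2)^{|P|}}{v(r_j)}\int\chi(z)\,\Psi_a\prod_{i\in P}\beta_b(r_i)\,dr_i\;dz .$$

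For small $\delta$ and $a$, the bond $j$ is active with $d_j>30b$ throughout this integral. So (15) bounds $\int_0^\delta v^2|f_a'|^2$.

From the left end of the well to $r$, we have $\int v^{-2}\le o(1)+r$. Hence $f_a$ varies by at most $C\sqrt{o(1)+r}$ on this interval. On the other hand,

$$\int\chi\,\psi^a_{P\cup\{j\}}=\frac2{\nu^2}\int\beta_bvf_a,\qquad\frac2{\nu^2}\int\beta_bv\to1,$$

and $f_a(r)=\int\chi(z)\psi_P^a(z,r)\,dz$ for $r>4a$. We average over $r\in(\delta/2,\delta)$, let $a\to0$, and then let $\delta\to0$. This gives $\int\chi\,\psi_{P\cup\{j\}}=\int\chi\,\psi_P|_{r_j=0}$, which is condition 1.

*Step 3: conclusion.* Let $A_a=H_N(V_a)+\sigma$ and $A=H+\sigma$. For $\phi\in\mathcal H_N$, the vector $A_a^{-1}J_a\phi$ has bounded norm and energy, and minimizes

$$\mathcal F_a(\Psi)=\mathcal E_a(\Psi)+\sigma\|\Psi\|^2-2\operatorname{Re}\langle J_a\phi|\Psi\rangle .$$

Likewise, $A^{-1}\phi$ minimizes the analogous functional $\mathcal F$ on $\mathcal Q$. Step 2, applied along weakly convergent subsequences, gives $\liminf\min\mathcal F_a\ge\min\mathcal F$. The sequence $\Psi_a$ given by Step 1 for $A^{-1}\phi$ satisfies $\mathcal F_a(\Psi_a)\to\min\mathcal F$. Since

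$$\|\Psi_a-A_a^{-1}J_a\phi\|^2\le\mathcal F_a(\Psi_a)-\min\mathcal F_a,$$

we obtain $A_a^{-1}J_a-J_aA^{-1}\to0$ strongly.

This extends to polynomials in $A^{-1}$. By the Weierstrass theorem, $f(A_a)J_a-J_af(A)\to0$ strongly for every continuous $f$ vanishing at infinity. Taking $f(E)=e^{-itE}/E$ proves the theorem for $\psi$ in the range of $A^{-1}$, which is dense. ∎

## Summary and perspectives

We have determined which energy-dependent pointlike interactions between identical particles in 1D are limits of stable pair potentials. The result has three consequences.

Firstly, the linear coupling of [1] is one member of an infinite-dimensional family. Causality is the only constraint for two particles. Stability adds semiboundedness and the condition (4), and these are sufficient.

Secondly, the two-body limit does not decide the fate of the gas. The explicit bosonic potential of [1] and the potential (6) have the same limiting coupling. The first binds three bosons with energy at most $-C/a^2$, while the second is stable for all $N$.

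Thirdly, the $N$-particle inner product asked for in [1] exists. It is the sum (12) over pairings, and it governs the zero-range limit of the dynamics.

Several questions remain. We proved convergence of the $N$-particle dynamics only for the linear coupling, and a general $\gamma$ should require molecules with internal states. We have not decided whether other stable regularizations can make the molecules penetrable. The constants $9$ and $150$ in Theorem 1 are not optimized.
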